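\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\bi}{\bm{i}}
\newcommand{\one}{\bm{1}}
\newcommand{\pnorm}[2]{\lVert#1\rVert_{#2}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
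\renewcommand{\theassumption}{\Alph{assumption}}

\begin{document}

\title[Optimal bounds for multiplier U-processes]{Multiplier U-processes: optimal bounds and exact conditions for the bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study multiplier $U$-processes of order $m$ indexed by degenerate kernels. Given any bound on the decoupled Rademacher process and any joint law of the multipliers, we find the largest possible expected supremum of the multiplier process, up to a factor $(2m)^m$. This sharpens the multiplier inequality of Han and answers his question about its moment condition. For growth exponent $1/\gamma$, the condition $L_{m\gamma,1}$ can be replaced by $L_{\gamma,1}$ for i.i.d.\ multipliers and by $L_{\gamma,1}\cap L_m$ under arbitrary dependence, and these conditions are necessary. We then characterize (i) the classes that satisfy the multiplier central limit theorem for all $L_{2,1}$ multipliers, and (ii) the classes for which the exchangeably weighted bootstrap is valid for all $L_{2,1}$ weights. For $m\geq 2$, unlike $m=1$, the central limit theorem alone is not enough: it implies neither the Gaussian multiplier theorem nor the validity of Efron's weights.
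\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $X_1,\ldots,X_n$ be i.i.d.\ with law $P$, and let $\xi=(\xi_1,\ldots,\xi_n)$ be a random vector independent of them. Three results govern the multiplier empirical process $f\mapsto\sum_i\xi_if(X_i)$ over a centered class $\F$.
\begin{enumerate}
\item[(P1)] (\emph{Moment bounds}). If the Rademacher process of $\ell$ observations has size at most $\ell^{1/\gamma}$, then the multiplier process has size $O(n^{1/\gamma})$ for multipliers in $L_{\gamma,1}$ \cite{HW}.
\item[(P2)] (\emph{Multiplier central limit theorem}). Every Donsker class satisfies the multiplier central limit theorem for i.i.d.\ multipliers in $L_{2,1}$ \cite{GZ84}, and no weaker moment condition suffices \cite{LT}.
\item[(P3)] (\emph{Bootstrap}). The Donsker property is equivalent to the validity in probability of Efron's bootstrap \cite{GZ90}. It also suffices for general exchangeable weights under an $L_{2,1}$ condition \cite{PW}.
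\end{enumerate}

This paper is about the analogues of (P1)--(P3) for the multiplier $U$-process
\begin{align}\label{def:S}
S_\xi(f)\equiv\sum_{i_1,\ldots,i_m\text{ distinct}}\xi_{i_1}\cdots\xi_{i_m}f(X_{i_1},\ldots,X_{i_m}),
\end{align}
where the kernels $f$ are completely degenerate. The natural object of comparison is the decoupled Rademacher process
\begin{align}\label{def:Z}
Z_{\bl}(f)\equiv\sum_{i_1\leq\ell_1,\ldots,i_m\leq\ell_m}\epsilon^{(1)}_{i_1}\cdots\epsilon^{(m)}_{i_m}f(X^{(1)}_{i_1},\ldots,X^{(m)}_{i_m}),
\end{align}
built from $m$ independent samples of sizes $\bl=(\ell_1,\ldots,\ell_m)$; see \cite{AG93,dlPG}.

The closest earlier work is by Han \cite{Han}. His main theorem\footnote{Theorem 2.2 of \cite{Han}; we use the numbering of the arXiv version. The sum there is displayed over all indices. We read it over distinct indices, since $Z_{\bl}$ does not see the diagonal values of $f$ when $P$ has no atoms.} says that if $\E\pnorm{Z_{\bl}}{\F}\leq\psi(\bl)$ for all $\bl$ with entries at most $n$, then
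\begin{align}\label{ineq:Han}
\E\pnorm{S_\xi}{\F}\leq K_m\int_{\R_{\geq0}^m}\E\psi\big(N(t_1),\ldots,N(t_m)\big)\dd\bm t,\quad N(t)\equiv\sum_{i=1}^n\one_{\abs{\xi_i}>t},
\end{align}
with $K_m=2^{2m}\prod_{k=2}^m(k^k-1)$. For $\psi(\bl)=(\ell_1\cdots\ell_m)^{1/\gamma}$ he deduces the rate $n^{m/\gamma}$ under an $L_{m\gamma,1}$ condition, and he asks whether that condition is necessary when $m\geq2$. He also proves multiplier and bootstrap central limit theorems under a uniform entropy condition on $\F$ and an $L_{2m,1}$ condition on the weights. Earlier bootstrap theorems for degenerate kernels cover VC-type classes \cite{AG94} or a single kernel \cite{HJ}.

Our results are the following.
\begin{enumerate}
\item[(Q1)] We replace (\ref{ineq:Han}) by an inequality that is optimal for every $\psi$ and every law of $\xi$, up to a factor $(2m)^m$ (Theorems \ref{thm:optimal} and \ref{thm:explicit}). The exact moment conditions follow (Corollary \ref{cor:moments}). In particular, the answer to Han's question is negative: for i.i.d.\ multipliers the exact condition is $L_{\gamma,1}$, whatever the order $m$.
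\item[(Q2)] We give necessary and sufficient conditions on $\F$ for the multiplier central limit theorem to hold for all $L_{2,1}$ multipliers, and for the bootstrap to hold for all $L_{2,1}$ weights (Theorems \ref{thm:CLT} and \ref{thm:boot}). No entropy assumption is made.
\item[(Q3)] We show that the literal analogues of (P2) and (P3) are false for every $m\geq2$ (Theorem \ref{thm:counter}). For any unbounded i.i.d.\ multipliers, and for Efron's or Bayesian bootstrap weights, there is a uniformly bounded class that satisfies the central limit theorem while its normalized multiplier process is not bounded in probability.
\end{enumerate}

Our upper bounds combine two known devices: the decomposition of the multipliers into level sets \cite{GZ84,HW,Han}, and decoupling by a random partition of the indices \cite{BT}. Most of the new work lies in the converse statements.

Section \ref{sec:ineq} contains (Q1), and Section \ref{sec:CLT} contains (Q2) and (Q3). Sections \ref{sec:proof1} and \ref{sec:proof2} give the proofs, which rely on two lemmas in Section \ref{sec:aux}.

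\subsection{Notation}
Throughout, $n\geq m$ and $[n]\equiv\{1,\ldots,n\}$. The set of $m$-tuples of distinct elements of $[n]$ is $I_n^m$. Inequalities between multi-indices are coordinatewise, $\abs{\bl}\equiv\ell_1\cdots\ell_m$, and $\bm n\equiv(n,\ldots,n)$. For a vector $v$, $\#v$ is the number of its nonzero entries, and $v\one_B$ is $v$ with the entries outside $B$ set to zero.

For $p\geq1$, the Lorentz norm is $\pnorm{\xi_1}{p,1}\equiv\int_0^\infty\Prob(\abs{\xi_1}>t)^{1/p}\dd t$, and $L_{p,1}$ is the corresponding Banach space. Function classes are countable. We write $\pnorm{Y}{\F}\equiv\sup_{f\in\F}\abs{Y(f)}$ and $\pnorm{Y}{\F,p}\equiv(\E\pnorm{Y}{\F}^p)^{1/p}$. The letter $\epsilon$ is reserved for independent Rademacher signs. Subscripts on $\lesssim$, $\gtrsim$ and $\asymp$ list the parameters on which the constants depend.

The process (\ref{def:S}) comes from the symmetric multilinear form
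\[
S[v^1,\ldots,v^m](f)\equiv\sum_{\bi\in I_n^m}v^1_{i_1}\cdots v^m_{i_m}f(X_{i_1},\ldots,X_{i_m}),\qquad v^k\in\R^n.
\]
For symmetric kernels and any $v^0\in\R^n$, the polarization identity reads
\begin{align}\label{eq:polar}
m!\,S[v^1,\ldots,v^m]=\sum_{A\subset[m]}(-1)^{m-\abs{A}}S_{v^0+\sum_{k\in A}v^k}.
\end{align}

\section{Optimal multiplier inequality for $U$-processes}\label{sec:ineq}

A kernel $f$ is \emph{canonical} if it is symmetric, $P^m$-integrable, and $\int f(x_1,\ldots,x_{m-1},x)\dd P(x)=0$ almost everywhere. Classes consist of canonical kernels unless we say otherwise. Put
\[
\Phi_\F(\bl)\equiv\E\pnorm{Z_{\bl}}{\F}.
\]
This function is symmetric. In each variable it is non-decreasing, by Jensen's inequality, and subadditive, by the triangle inequality.

\begin{definition}
A \emph{profile} is a symmetric function $\psi:[n]^m\to(0,\infty)$ that is non-decreasing in each variable. We set $\psi(\bl)=0$ if some $\ell_k=0$. The \emph{worst-case size} of the multiplier process is
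\[
\M_\psi(\xi)\equiv\sup\big\{\E\pnorm{S_\xi}{\F}:\ \Phi_\F\leq\psi\text{ on }[n]^m\big\},
\]
where the supremum runs over all laws $P$ and all classes $\F$.
\end{definition}

Restricting to profiles loses nothing, because any bound on $\Phi_\F$ can be replaced by its largest symmetric non-decreasing minorant.

A profile defines a norm on arrays $T\in\R^{[n]^m}$:
\[
\pnorm{T}{\psi}\equiv\min\bigg\{\sum_r\abs{\lambda_r}\,\psi(\#v_r^1,\ldots,\#v_r^m):\ T=\sum_r\lambda_r\,v_r^1\otimes\cdots\otimes v_r^m\bigg\},
\]
where $\lambda_r\in\R$ and $v_r^k\in\{-1,0,1\}^n$. Let $T_\xi(\bi)\equiv\xi_{i_1}\cdots\xi_{i_m}\one_{\bi\in I_n^m}$. Our main theorem identifies the worst case.

\begin{theorem}\label{thm:optimal}
For every profile $\psi$ and every random vector $\xi$,
\[
\E\pnorm{T_\xi}{\psi}\leq\M_\psi(\xi)\leq(2m)^m\,\E\pnorm{T_\xi}{\psi}.
\]
Moreover, for each $\theta<1$ there is one finite class $\F$ with $\Phi_\F\leq\psi$ such that $\E\pnorm{S_\xi}{\F}\geq\theta\,\E\pnorm{T_\xi}{\psi}$ for all $\xi$.
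\end{theorem}

For the usual profiles the worst case is an explicit integral. Call $\psi$ \emph{$A$-regular} if there is a non-negative array $w$, non-increasing in each index, with
\[
\psi(\bl)\leq\sum_{\bi\leq\bl}w_{\bi}\leq A\,\psi(\bl)\qquad\text{for all }\bl\in[n]^m.
\]
If $\psi(\bl)=\prod_k\phi(\ell_k)$ with $\phi$ concave, non-decreasing and $\phi(0)=0$, then $\psi$ is $1$-regular: take $w_{\bi}=\prod_k(\phi(i_k)-\phi(i_k-1))$. If $\psi(\bl)/\ell_k$ is non-increasing and $\psi(\bl)/\ell_k^\eta$ is non-decreasing in $\ell_k$ for some $\eta\in(0,1]$, then $\psi$ is $\eta^{-m}$-regular: take $w_{\bi}=\psi(\bi)/\abs{\bi}$.

Let $\tau_1,\ldots,\tau_n$ be i.i.d.\ uniform on $[m]$, independent of everything else. Define
\[
N_k(t)\equiv\sum_{i=1}^n\one_{\tau_i=k,\,\abs{\xi_i}>t},\qquad\Lambda(t)\equiv\sum_{i=1}^n\Prob(\abs{\xi_i}>t),
\]
and $\bar\psi(\bm u)\equiv\psi(\lceil u_1\rceil,\ldots,\lceil u_m\rceil)\prod_k(u_k\wedge1)$ for $\bm u\in[0,n]^m$. The two integrals are
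\begin{align*}
J_\psi(\xi)&\equiv\int_{\R_{\geq0}^m}\E\psi\big(N_1(t_1),\ldots,N_m(t_m)\big)\dd\bm t,\\
\bar J_\psi(\xi)&\equiv\int_{\R_{\geq0}^m}\bar\psi\big(\Lambda(t_1),\ldots,\Lambda(t_m)\big)\dd\bm t.
\end{align*}

\begin{theorem}\label{thm:explicit}
Let $\psi$ be a profile.
\begin{enumerate}
\item For every $\xi$, $\M_\psi(\xi)\leq(2m)^mJ_\psi(\xi)$.
\item If any $m$ of the $\xi_i$ are independent, then $\M_\psi(\xi)\leq(2m+2)^m\bar J_\psi(\xi)$.
\item If $\psi$ is $A$-regular, then $\M_\psi(\xi)\geq A^{-1}J_\psi(\xi)$ for every $\xi$, and $\M_\psi(\xi)\gtrsim_{m,A}\bar J_\psi(\xi)$ for i.i.d.\ $\xi_i$.
\end{enumerate}
\end{theorem}

Since $N_k\leq N$, part (1) implies (\ref{ineq:Han}), with a smaller constant. The gain can be infinite. The integral in (\ref{ineq:Han}) is at least $\psi(1,\ldots,1)\,\E\max_i\abs{\xi_i}^m$, whereas $\bar J_\psi(\xi)$ is finite for all integrable multipliers. Part (2) extends \cite[Theorem 1]{HW}, for a fixed class and independent multipliers, to every order.

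\begin{corollary}\label{cor:moments}
Let $\gamma\geq1$ and $\psi(\bl)=\abs{\bl}^{1/\gamma}$. Suppose that the $\xi_i$ share one marginal law, not depending on $n$, and put $G(t)\equiv\Prob(\abs{\xi_1}>t)$.
\begin{enumerate}
\item If the $\xi_i$ are independent, then
\[
\M_\psi(\xi)\asymp_m\bigg(\int_0^\infty\min\big\{nG(t),(nG(t))^{1/\gamma}\big\}\dd t\bigg)^m.
\]
Consequently $\sup_n n^{-m/\gamma}\M_\psi(\xi)\asymp_m\pnorm{\xi_1}{\gamma,1}^m$. For $1<p<\gamma$, we have $\M_\psi(\xi)=O(n^{m/p})$ if and only if $\sup_t t^pG(t)<\infty$.
\item Taking the supremum over all $n$ and all joint laws with the given marginal,
\[
\sup\, n^{-m/\gamma}\M_\psi(\xi)\asymp_{m,\gamma}
\begin{cases}\pnorm{\xi_1}{\gamma,1}^m,&m\leq\gamma,\\ \E\abs{\xi_1}^m,&m>\gamma.\end{cases}
\]
\item For any joint law, $\Phi_\F\leq\psi$ implies $\E\pnorm{S_\xi}{\F}^{1/m}\leq2m\pnorm{\xi_1}{\gamma,1}n^{1/\gamma}$.
\end{enumerate}
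\end{corollary}

Thus the condition $L_{m\gamma,1}$ of \cite[Corollary 2.3]{Han} is not necessary for any $m\geq2$, even under arbitrary dependence. By (3), $L_{\gamma,1}$ always gives the rate $n^{m/\gamma}$ in probability. For $m=1$, part (1) also settles the question in \cite[Section 2.3]{HW} of whether $L_{p,1}$ or $L_p$ is the exact requirement for the rate $n^{1/p}$. It is $L_{p,1}$ when $p=\gamma$, and weak $L_p$ when $1<p<\gamma$.

\begin{remark}
Without regularity, $J_\psi$ can overestimate the worst case, so the norm in Theorem \ref{thm:optimal} is needed. Take $m=2$, $\psi(\bl)=\abs{\bl}\wedge4^L$, and $\xi=\sum_{p=1}^L2^{-p}\one_{B_p}$ with disjoint sets $B_p$ of size $4^p$. The regions $t_1\in[2^{-p-1},2^{-p})$, $t_2\in[2^{-q-1},2^{-q})$ with $p+q=L$ give $J_\psi(\xi)\gtrsim L2^L$.

On the other hand, the array $\sum_{p+q=s}\one_{B_p}\otimes\one_{B_q}$ has norm at most $L4^s$. Its norm is also at most $4^L$, because it equals $\E[(\sum_p\epsilon_p\one_{B_p})\otimes(\sum_p\epsilon_p\one_{B_{s-p}})]$. Since $T_\xi=4\,\E[\xi\one_{\tau=1}\otimes\xi\one_{\tau=2}]$, we get
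\[
\pnorm{T_\xi}{\psi}\leq4\pnorm{\xi\otimes\xi}{\psi}\leq4\sum_s\min\{L2^s,4^L2^{-s}\}\lesssim\sqrt L\,2^L.
\]
\end{remark}

\section{Multiplier central limit theorem and the bootstrap}\label{sec:CLT}

In this section $\F\subset L_2(P^m)$, and $\sup_{f\in\F}\abs{f}$ is finite everywhere. Let
\[
\U_{n,\xi}\equiv\frac{1}{m!}\binom nm^{-1/2}S_\xi,\qquad\F_\delta\equiv\{f-g:f,g\in\F,\ \pnorm{f-g}{L_2(P^m)}<\delta\}.
\]
The Gaussian chaos process $K_P$ is the linear isometry on square-integrable canonical kernels with $K_P(g^{\otimes m})=(m!)^{-1/2}H_m(G_P(g))$ whenever $Pg=0$ and $Pg^2=1$. Here $G_P$ is the isonormal process and $H_m$ is the monic Hermite polynomial. When $\xi_i\equiv1$, the finite-dimensional distributions of $\U_{n,\xi}$ converge to those of $K_P$ \cite[Theorem 4.2.4]{dlPG}. We write $\rightsquigarrow$ for weak convergence in $\ell^\infty(\F)$ to a tight limit. We say that $\F$ \emph{satisfies the CLT} if $\U_{n,\xi}\rightsquigarrow K_P$ for $\xi_i\equiv1$.

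The CLT concerns samples of equal sizes. The following two conditions also involve unequal sizes.
\begin{enumerate}
\item[(B)] $\sup_{\bl\in\N^m}\abs{\bl}^{-1/2}\Phi_\F(\bl)<\infty$.
\item[(E)] $\F$ is totally bounded in $L_2(P^m)$, and
\[
\lim_{\delta\to0}\ \limsup_{\ell_1\wedge\cdots\wedge\ell_m\to\infty}\abs{\bl}^{-1/2}\Phi_{\F_\delta}(\bl)=0.
\]
\end{enumerate}
We shall see that (E) implies both (B) and the CLT. For $m=1$, the CLT implies (E) \cite[Lemma 2.3.11]{vdVW}. For general $m$, the proof of \cite[Theorem 3.1]{Han} verifies (E) under the uniform entropy condition assumed there.

\begin{theorem}\label{thm:CLT}
The following are equivalent.
\begin{enumerate}
\item $\F$ satisfies the CLT and \textup{(B)}.
\item $\U_{n,\xi}\rightsquigarrow K_P$ for all i.i.d.\ multipliers with $\E\xi_1^2=1$ and $\pnorm{\xi_1}{2,1}<\infty$.
\item The convergence in \textup{(2)} holds for all such multipliers with a symmetric law.
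\end{enumerate}
\end{theorem}

For the bootstrap, the multipliers are the centered weights.

\begin{assumption}\label{ass:W}
For each $n$, $\xi_i=W_{ni}-1$, where:
\begin{enumerate}
\item[(W1)] $W_{n1},\ldots,W_{nn}$ are exchangeable and non-negative, with sum $n$;
\item[(W2)] $\sup_n\pnorm{\xi_1}{2,1}<\infty$, and in probability $n^{-1}\max_i\xi_i^2\to0$ and $n^{-1}\sum_i\xi_i^2\to c^2$, for some $c>0$.
\end{enumerate}
\end{assumption}

This is the assumption of \cite{Han} with $L_{2m,1}$ lowered to $L_{2,1}$, so it no longer depends on $m$. Efron's and the Bayesian bootstrap satisfy it with $c=1$ \cite{PW}. Let $\mathrm{BL}$ be the set of $1$-Lipschitz functions $h:\ell^\infty(\F)\to[-1,1]$. We say that \emph{the bootstrap is valid} if $K_P$ has a tight version in $\ell^\infty(\F)$ and
\begin{align}\label{eq:boot}
\sup_{h\in\mathrm{BL}}\big|\E_\xi h(\U_{n,\xi})-\E h(c^mK_P)\big|\to0\quad\text{in outer probability}.
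\end{align}
The factor is $c^m$ because $\U_{n,\xi}$ is homogeneous of degree $m$ in $\xi$.

\begin{theorem}\label{thm:boot}
The bootstrap is valid for all weights satisfying Assumption \ref{ass:W} if and only if $\F$ satisfies \textup{(E)}. For weights that satisfy in addition
\begin{align}\label{cond:UI}
\lim_{M\to\infty}\limsup_{n\to\infty}\int_M^\infty\Prob(\abs{\xi_1}>t)^{1/2}\dd t=0,
\end{align}
the CLT and \textup{(B)} suffice.
\end{theorem}

Condition (\ref{cond:UI}) holds for Efron's and Bayesian weights, whose third moments are bounded in $n$. The next theorem shows that neither (B) nor the $L_{2,1}$ condition can be dropped.

\begin{theorem}\label{thm:counter}
\leavevmode
\begin{enumerate}
\item Let $m\geq2$. Let the multipliers form any triangular array such that $\max_i\abs{\xi_i}\to\infty$ in probability and, for some $b>0$,
\begin{align}\label{cond:ND}
\Prob\big(\abs{\xi_i}\geq b\text{ for at least }bn\text{ indices }i\big)\to1.
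\end{align}
Then there is a uniformly bounded class $\F$ that satisfies the CLT, while $\pnorm{\U_{n,\xi}}{\F}$ is not bounded in probability.
\item Let $m\geq1$, and let the $\xi_i$ be i.i.d.\ with $\E\xi_1^2=1$ and $\pnorm{\xi_1}{2,1}=\infty$. Then there is a uniformly bounded class $\F$ that satisfies \textup{(E)}, while $\pnorm{\U_{n,\xi}}{\F}$ is not bounded in probability.
\end{enumerate}
\end{theorem}

Part (1) applies to all unbounded i.i.d.\ multipliers, including Gaussian ones, and to Efron's and Bayesian weights. So the theorem of Gin\'e and Zinn \cite{GZ90} does not extend to these weighted $U$-processes. Part (2) for $m=1$ is due to Ledoux and Talagrand \cite{LT}.

Theorems \ref{thm:CLT} and \ref{thm:boot} characterize validity for a whole family of multipliers. We do not characterize the classes for which one given scheme, such as Efron's, is valid.

\section{Proofs for Section \ref{sec:ineq}}\label{sec:proof1}

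We use two properties of $\pnorm{\cdot}{\psi}$. First, its unit ball is the convex hull of finitely many normalized products, so $\pnorm{T}{\psi}=\max_{w\in\mathcal W}\langle w,T\rangle$, where $\mathcal W$ is the polytope of arrays with
\[
\abs{\langle w,v^1\otimes\cdots\otimes v^m\rangle}\leq\psi(\#v^1,\ldots,\#v^m)\quad\text{for all }v^k\in\{-1,0,1\}^n.
\]
Second, the norm is unchanged if we permute the axes, or if we permute or change the signs of the slices along one axis. It does not increase if we set some slices to zero. All this follows from the definition and from the symmetry and monotonicity of $\psi$.

\subsection{Proof of Theorem \ref{thm:optimal}}
\emph{Upper bound.} Condition on $\xi$, and let $T_\xi=\sum_r\lambda_rv_r^1\otimes\cdots\otimes v_r^m$ be an optimal decomposition. Multiplying by $f(X_{i_1},\ldots,X_{i_m})$ and summing over $I_n^m$ gives $S_\xi=\sum_r\lambda_rS[v_r^1,\ldots,v_r^m]$. If $\Phi_\F\leq\psi$, Lemma \ref{lem:partition} yields
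\[
\E_X\pnorm{S_\xi}{\F}\leq(2m)^m\sum_r\abs{\lambda_r}\,\psi(\#v_r^1,\ldots,\#v_r^m)=(2m)^m\pnorm{T_\xi}{\psi}.
\]

\emph{Lower bound.} Let $M$ be large and let $P$ be uniform on $[M]\times\{\pm1\}$, with points $x=(u,s)$. Let $\mathcal W_s$ be the polytope of symmetric arrays in $\mathcal W$. For an extreme point $w$ of $\mathcal W_s$ and an injection $\iota:[n]\to[M]$, define
\[
f_{w,\iota}(x_1,\ldots,x_m)\equiv s_1\cdots s_m\,w\big(\iota^{-1}(u_1),\ldots,\iota^{-1}(u_m)\big),
\]
with value $0$ if some $u_k$ lies outside the range of $\iota$. These kernels are canonical and form a finite class $\F$.

Fix $\bl\in[n]^m$. With probability at least $1-mn^2/M$, the $u$-coordinates within each of the $m$ samples in (\ref{def:Z}) are distinct. On this event $Z_{\bl}(f_{w,\iota})=\langle w,v^1\otimes\cdots\otimes v^m\rangle$ for some $v^k\in\{-1,0,1\}^n$ with $\#v^k\leq\ell_k$, so $\pnorm{Z_{\bl}}{\F}\leq\psi(\bl)$. In all cases $\pnorm{Z_{\bl}}{\F}\leq n^m\psi(1,\ldots,1)$. Hence $\Phi_\F\leq(1+mn^{m+2}/M)\psi$.

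Now write $X_i=(u_i,s_i)$. The $u_i$ are distinct with probability at least $1-n^2/M$. In that case take $\iota(i)=u_i$ and put $\xi'_i=s_i\xi_i$. Then
\[
\pnorm{S_\xi}{\F}\geq\max_{w\in\mathcal W_s}\langle w,T_{\xi'}\rangle=\pnorm{T_{\xi'}}{\psi}=\pnorm{T_\xi}{\psi}.
\]
The first equality holds because $T_{\xi'}$ is symmetric and symmetrization maps $\mathcal W$ into $\mathcal W_s$. Divide the kernels by $1+mn^{m+2}/M$ and take $M$ large. \qed

\subsection{Proof of Theorem \ref{thm:explicit}}
(1) Given $\xi$ and $\tau$, define $v^k(t)_i\equiv\operatorname{sgn}(\xi_i)\one_{\tau_i=k,\,\abs{\xi_i}>t}$. Then $\xi\one_{\tau=k}=\int_0^\infty v^k(t)\dd t$ and $\#v^k(t)=N_k(t)$. By (\ref{eq:partition}) and multilinearity,
\[
S_\xi=m^m\,\E_\tau\int_{\R_{\geq0}^m}S[v^1(t_1),\ldots,v^m(t_m)]\dd\bm t.
\]
The vectors $v^k(t_k)$ have disjoint supports, so Lemma \ref{lem:partition} gives
\begin{align}\label{ineq:cond}
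\E_X\pnorm{S_\xi}{\F}\leq(2m)^m\int_{\R_{\geq0}^m}\E_\tau\Phi_\F\big(N_1(t_1),\ldots,N_m(t_m)\big)\dd\bm t.
\end{align}
Take expectations and use $\Phi_\F\leq\psi$.

(2) Fix $\bm t$ and write $N_k=N_k(t_k)$ and $u_k=\Lambda(t_k)$. We may assume that all $u_k>0$, since otherwise some $N_k$ vanishes almost surely. For an integer $N\geq0$ and $u>0$ we have $\lceil N/\lceil u\rceil\rceil\leq(u\wedge1)(1+N/u)$. Monotonicity and subadditivity of $\Phi_\F$ therefore give
\[
\Phi_\F(N_1,\ldots,N_m)\leq\bar\psi(\bm u)\prod_{k=1}^m(1+N_k/u_k).
\]
An index cannot be counted by two different $N_k$. So, by independence, $\E\prod_{k\in A}N_k\leq\prod_{k\in A}(u_k/m)$ for every $A\subset[m]$. The product above thus has mean at most $(1+1/m)^m$. Insert this in (\ref{ineq:cond}).

(3) Let $w$ be the array in the definition of regularity. Since $w$ is non-negative and non-increasing, $w/A\in\mathcal W$. Fix $\xi$ and \emph{any} $\tau\in[m]^n$, and let $a^k$ be the non-increasing rearrangement of $\abs{\xi}\one_{\tau=k}$. The properties of the norm give
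\begin{align}\label{ineq:lower}
\pnorm{T_\xi}{\psi}&\geq\pnorm{a^1\otimes\cdots\otimes a^m}{\psi}\geq A^{-1}\langle w,a^1\otimes\cdots\otimes a^m\rangle\nonumber\\
&=A^{-1}\int\sum_{\bi\leq(N_1(t_1),\ldots,N_m(t_m))}w_{\bi}\dd\bm t\nonumber\\
&\geq A^{-1}\int\psi\big(N_1(t_1),\ldots,N_m(t_m)\big)\dd\bm t.
\end{align}
Averaging and applying Theorem \ref{thm:optimal} proves the first claim.

For i.i.d.\ multipliers, use (\ref{ineq:lower}) with a fixed $\tau$ that takes each value at least $n/(2m)$ times. The $N_k$ are then independent binomial variables with means $\mu_k\geq u_k/(2m)$. By the Paley--Zygmund inequality,
\[
\Prob(N_k\geq\mu_k/2)\geq\frac{\mu_k}{4(1+\mu_k)}\geq\frac{u_k\wedge1}{16m}.
\]
If $N_k\geq\mu_k/2$ for all $k$, then $\lceil u_k\rceil\leq4mN_k$ for all $k$. Since $w$ is non-increasing, this gives $\psi(\lceil u_1\rceil,\ldots,\lceil u_m\rceil)\leq(4m)^mA\,\psi(N_1,\ldots,N_m)$. Hence $\E\psi(N_1,\ldots,N_m)\gtrsim_{m,A}\bar\psi(\bm u)$, which proves the second claim. \qed

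\subsection{Proof of Corollary \ref{cor:moments}}
(1) The profile is $1$-regular, and $\lceil u\rceil^{1/\gamma}(u\wedge1)$ lies between $u\wedge u^{1/\gamma}$ and twice that quantity. So the formula follows from Theorem \ref{thm:explicit}. After division by $n^{1/\gamma}$, the integrand increases to $G(t)^{1/\gamma}$ as $n\to\infty$. This gives the second statement.

Let $1<p<\gamma$. If $G(t)\lesssim t^{-p}$, the substitution $t=n^{1/p}s$ shows that the integral is $O(n^{1/p})$. Conversely, the integral is at least $t$ whenever $nG(t)\geq1$. A bound of order $n^{1/p}$ therefore forces $G(Cn^{1/p})<1/n$ for some $C$ and all $n$, that is, $G(t)\lesssim t^{-p}$.

(2), (3) Let $V\equiv\int_0^\infty(N(t)/n)^{1/\gamma}\dd t$. By (\ref{ineq:cond}),
\[
\E_X\pnorm{S_\xi}{\F}\leq(2m)^mn^{m/\gamma}V^m.
\]
Jensen's inequality gives $\E V\leq\pnorm{\xi_1}{\gamma,1}$, and (3) follows.

If $m\leq\gamma$, Minkowski's and Jensen's inequalities give $(\E V^m)^{1/m}\leq\pnorm{\xi_1}{\gamma,1}$. Independent multipliers give the matching lower bound.

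If $m>\gamma$, put $\sigma^m=n^{-1}\sum_i\abs{\xi_i}^m$. Then $N(t)/n\leq1\wedge(\sigma/t)^m$, so $V\leq\sigma m/(m-\gamma)$ and $\E V^m\lesssim_{m,\gamma}\E\abs{\xi_1}^m$. For the lower bound take $\xi_1=\cdots=\xi_n$. By homogeneity and (1),
\[
\M_\psi(\xi)=\E\abs{\xi_1}^m\,\M_\psi(1,\ldots,1)\asymp_m\E\abs{\xi_1}^m\,n^{m/\gamma}.\qed
\]

\section{Proofs for Section \ref{sec:CLT}}\label{sec:proof2}

We use the following standard criterion. Suppose that the finite-dimensional distributions of $\U_{n,\xi}$ converge to those of $K_P$. Then $\U_{n,\xi}\rightsquigarrow K_P$ if and only if $\F$ is totally bounded in $L_2(P^m)$ and $\pnorm{\U_{n,\xi}}{\F_\delta}\to0$ in probability as $n\to\infty$ and then $\delta\to0$. Also, if $K_P$ has a tight version, then $\F$ is totally bounded and $\pnorm{K_P}{\F_\delta}\to0$ almost surely. Both facts follow from \cite[Section 1.5]{vdVW}, because convergence in probability and in $L_2$ coincide on a Gaussian chaos; see also \cite{AG93}.

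\subsection{Proof of Theorem \ref{thm:CLT}}
For i.i.d.\ multipliers with $\E\xi_1^2=1$, apply the finite-dimensional CLT to the canonical kernels $y_1\cdots y_mf(x_1,\ldots,x_m)$ of the pairs $(X_i,\xi_i)$. The map $g(x)\mapsto yg(x)$ is a linear isometry between spaces of centered functions, so the limit has the law of $K_P$. Only tightness is in question. Consider the condition
\begin{align}\label{cond:D}
\F\text{ is totally bounded and }\lim_{\delta\to0}\limsup_{n\to\infty}\rho_n(\delta)=0,
\end{align}
where $\rho_n(\delta)\equiv n^{-m/2}\Phi_{\F_\delta}(\bm n)$.

\medskip
\emph{Step 1: \textup{(B)} and \textup{(\ref{cond:D})} imply \textup{(2)}.}
Let $\kappa$ be the supremum in (B) and $G(t)=\Prob(\abs{\xi_1}>t)$. Apply Theorem \ref{thm:explicit}(2) with $\psi=\Phi_{\F_\delta}$. This function is at most $\Phi_{\F_\delta}(\bm n)$ on $[n]^m$, and at most $2\kappa\abs{\bl}^{1/2}$. Since $\lceil u\rceil^{1/2}(u\wedge1)\leq(2u)^{1/2}$,
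\[
n^{-m/2}\,\E\pnorm{S_\xi}{\F_\delta}\lesssim_m\int_{\R_{\geq0}^m}\min\bigg\{\rho_n(\delta),\ \kappa\prod_{k=1}^mG(t_k)^{1/2}\bigg\}\dd\bm t.
\]
The product is integrable. By dominated convergence, the right side vanishes as $n\to\infty$ and then $\delta\to0$.

\medskip
\emph{Step 2: if \textup{(B)} holds and $\U_{n,\xi}\rightsquigarrow K_P$, either for $\xi_i\equiv1$ or for Rademacher $\xi_i$, then \textup{(\ref{cond:D})} holds.}
By (B), Markov's inequality and Lemma \ref{lem:tail}, we have $\pnorm{Z_{\bm n}}{\F,5/4}=O(n^{m/2})$. By Lemma \ref{lem:partition}, the same bound holds for $S_\xi$. So $n^{-m/2}\pnorm{S_\xi}{\F}$ is uniformly integrable, and asymptotic equicontinuity holds in mean.

Take a sample of size $mn$ and split the indices into blocks $B_1,\ldots,B_m$ of size $n$. For any set $B$, the process $S_{\xi\one_B}$ is the conditional expectation of $S_\xi$ given $\xi$ and $(X_i)_{i\in B}$. Hence Lemma \ref{lem:partition}, identity (\ref{eq:polar}) with $v^0=0$, and Jensen's inequality give
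\[
\Phi_{\F_\delta}(\bm n)\leq2^m\,\E\pnorm{S[\xi\one_{B_1},\ldots,\xi\one_{B_m}]}{\F_\delta}\leq4^m\,\E\pnorm{S_\xi}{\F_\delta}.
\]
This proves (\ref{cond:D}).

\medskip
\emph{Step 3: \textup{(3)} implies \textup{(B)}.}
Let $Y_i$ be i.i.d.\ uniform on $[0,1]$. For $a\in L_{2,1}[0,1]$ put $\hat a=(\epsilon_ia(Y_i))_{i\leq n}$. Set $\theta=16^{-m}/4$ and
\[
\mathcal K_j\equiv\big\{a:\ \Prob(\pnorm{S_{\hat a}}{\F}>jn^{m/2})\leq\theta\text{ for all }n\big\}.
\]
Each $\mathcal K_j$ is closed, because $a\mapsto\pnorm{S_{\hat a}}{\F}$ is continuous in probability for fixed $n$. By (3) and homogeneity, these sets cover $L_{2,1}[0,1]$. By Baire's theorem, one of them contains a ball, with center $a^0$ say. Apply (\ref{eq:polar}) with $v^0=\hat a^0$, and rescale by multilinearity. We obtain $\kappa<\infty$ such that, for all $n$ and all $a^1,\ldots,a^m$,
\begin{align}\label{ineq:Baire}
\Prob\bigg(\pnorm{S[\hat a^1,\ldots,\hat a^m]}{\F}>\kappa n^{m/2}\prod_{k=1}^m\pnorm{a^k}{2,1}\bigg)\leq2^m\theta.
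\end{align}

Fix $\bl$. For large $n$, let the $a^k$ be indicators of disjoint intervals of lengths $8m\ell_k/n$. The threshold in (\ref{ineq:Baire}) becomes $y\equiv\kappa(8m)^{m/2}\abs{\bl}^{1/2}$. Given the $Y_i$, the process there has the law of $Z_{\bm L}$, where $L_k$ counts the $Y_i$ in the $k$th interval. Chebyshev's inequality gives $\Prob(\bm L\geq\bl)\geq1/2$.

If $(U,U')$ and $(U,-U')$ have the same law, then $\Prob(\lVert U\rVert>y)\leq2\Prob(\lVert U+U'\rVert>y)$. Using this once in each coordinate, we get $\Prob(\pnorm{Z_{\bl}}{\F}>y)\leq2^m\Prob(\pnorm{Z_{\bl'}}{\F}>y)$ for all $\bl'\geq\bl$. Therefore
\[
\Prob\big(\pnorm{Z_{\bl}}{\F}>\kappa(8m)^{m/2}\abs{\bl}^{1/2}\big)\leq2\cdot4^m\theta<4^{-m}\quad\text{for all }\bl.
\]
Lemma \ref{lem:tail} now gives (B).

\medskip
Steps 2 and 1 show that (1) implies (2), and (2) contains (3). If (3) holds, Step 3 gives (B), Step 2 with Rademacher multipliers gives (\ref{cond:D}), and Step 1 with $\xi_i\equiv1$ gives the CLT. \qed

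\subsection{Proof of Theorem \ref{thm:boot}}
\emph{Step 1: \textup{(E)} implies \textup{(B)} and the CLT.}
Choose $\delta$ and $n_0$ such that $\Phi_{\F_\delta}(\bl)\leq\abs{\bl}^{1/2}$ when $\min_k\ell_k\geq n_0$. Let $f_1,\ldots,f_r$ be a $\delta$-net of $\F$. For these $\bl$,
\[
\Phi_\F(\bl)\leq\Big(1+\sum_j\pnorm{f_j}{L_2(P^m)}\Big)\abs{\bl}^{1/2}.
\]
Monotonicity extends the bound to all $\bl$, at the cost of a factor $n_0^{m/2}$. So (B) holds; let $\kappa$ be its constant. Since (E) contains (\ref{cond:D}), Step 1 of the previous proof gives the CLT. In particular $K_P$ has a tight version.

\medskip
\emph{Step 2: finite-dimensional distributions.}
This step follows the approach of \cite{HJ,Han}. For a canonical $f$, orthogonality gives
\[
n^{-m}\,\E_XS_\xi(f)^2\leq m!\,\Big(n^{-1}\sum_i\xi_i^2\Big)^m\pnorm{f}{L_2(P^m)}^2.
\]
The kernels $g^{\otimes m}$, with $g$ bounded, $Pg=0$ and $Pg^2=1$, span a dense set of canonical kernels \cite[Section 4.2]{dlPG}. So it suffices to treat finitely many such kernels jointly.

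By Newton's identities, $n^{-m/2}S_\xi(g^{\otimes m})$ is a fixed polynomial in the power sums $p_j=n^{-j/2}\sum_i\xi_i^jg(X_i)^j$, $j\leq m$. When $p_3=\cdots=p_m=0$, this polynomial equals $p_2^{m/2}H_m(p_1/\sqrt{p_2})$. For $j\geq3$, (W2) gives $p_j\to0$ in probability. Given $\xi$, the variable $p_2$ has mean $n^{-1}\sum_i\xi_i^2$ and variance at most $\pnorm{g}{\infty}^4n^{-2}\sum_i\xi_i^4$. So $p_2\to c^2$ in probability.

For $p_1$ we use \cite[Lemma 3.6.15]{vdVW}. Under Assumption \ref{ass:W}, it gives $n^{-1/2}\sum_ia_{ni}\xi_i\to\mathcal N(0,c^2\sigma^2)$ in law for uniformly bounded numbers with $\sum_ia_{ni}=0$ and $n^{-1}\sum_ia_{ni}^2\to\sigma^2$. Take $a_{ni}=g(X_i)-n^{-1}\sum_jg(X_j)$ and use the Cram\'er--Wold device. Given the data, $p_1$ then converges in law to $c\,G_P(g)$, jointly for finitely many $g$, almost surely. This proves (\ref{eq:boot}) for finite classes.

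\medskip
\emph{Step 3: sufficiency.}
Let $V_n\equiv\int_0^\infty(N(t)/n)^{1/2}\dd t$. Since $\E V_n\leq\pnorm{\xi_1}{2,1}$, the sequence $V_n$ is bounded in probability. Given $\eta>0$, use (E) to choose $\delta$ and $n_0$ with $\Phi_{\F_\delta}(\bl)\leq\eta\abs{\bl}^{1/2}$ when $\min_k\ell_k\geq n_0$. In (\ref{ineq:cond}), bound $N_k$ by $N$, and split the integral according to whether all $N(t_k)\geq n_0$. As $N(t)=0$ for $t\geq\max_i\abs{\xi_i}$,
\[
n^{-m/2}\,\E_X\pnorm{S_\xi}{\F_\delta}\lesssim_m\eta V_n^m+\kappa V_n^{m-1}(n_0/n)^{1/2}\max_i\abs{\xi_i}.
\]
The last term tends to zero in probability. Hence $\pnorm{\U_{n,\xi}}{\F_\delta}\to0$ in probability as $n\to\infty$ and then $\delta\to0$.

If we assume only the CLT, (B) and (\ref{cond:UI}), we split the integral at $[0,M]^m$ instead:
\[
n^{-m/2}\,\E_X\pnorm{S_\xi}{\F_\delta}\lesssim_mM^m\rho_n(\delta)+\kappa V_n^{m-1}\int_M^\infty(N(t)/n)^{1/2}\dd t.
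\]
The same conclusion follows from (\ref{cond:D}) and (\ref{cond:UI}).

In either case, approximate $\F$ by a finite $\delta$-net. The left side of (\ref{eq:boot}) is at most the same quantity for the net, plus
\[
\E_\xi\big[2\wedge\pnorm{\U_{n,\xi}}{\F_\delta}\big]+\E\big[2\wedge c^m\pnorm{K_P}{\F_\delta}\big].
\]
Together with Step 2, this proves (\ref{eq:boot}).

\medskip
\emph{Step 4: necessity.}
Suppose that the bootstrap is valid for all weights satisfying Assumption \ref{ass:W}. Then $\F$ is totally bounded, since $K_P$ is tight. Test (\ref{eq:boot}) on $h(z)=1\wedge\frac12\sup\abs{z(f)-z(g)}$, where the supremum is over pairs at distance less than $\delta_n$. For all such weights we get
\begin{align}\label{eq:equi}
n^{-m/2}\pnorm{S_\xi}{\F_{\delta_n}}\to0\text{ in probability, whenever }\delta_n\to0.
\end{align}

Let $\tilde X_i^{(k)}$ be further independent copies of $X_1$, and define
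\[
D_{\bl}(f)\equiv\sum_{\bi\leq\bl}\big(\delta_{X^{(1)}_{i_1}}-\delta_{\tilde X^{(1)}_{i_1}}\big)\otimes\cdots\otimes\big(\delta_{X^{(m)}_{i_m}}-\delta_{\tilde X^{(m)}_{i_m}}\big)f.
\]
We claim that for each $\eta>0$ there are $\delta$ and $n_0$ such that
\begin{align}\label{ineq:claim}
\Prob\big(\pnorm{D_{\bl}}{\F_\delta}>\eta\abs{\bl}^{1/2}\big)<4^{-m}\quad\text{whenever }\min_k\ell_k\geq n_0.
\end{align}
If not, (\ref{ineq:claim}) fails along sequences $\delta_j\to0$ and $\bl^j$ with $\min_k\ell^j_k\to\infty$. Choose increasing even integers $n_j\geq j\cdot4m^2\max_k\ell_k^j$, and drop $j$ from the notation. Take disjoint subsets $B_0$, $B_k^+$, $B_k^-$ of $[n]$, of sizes $n/2$, $\ell_k$, $\ell_k$, and put
\[
v^{k,\pm}\equiv(n/\ell_k)^{1/2}\one_{B_k^\pm}-2(\ell_k/n)^{1/2}\one_{B_0}.
\]

Fix a non-empty $A\subset[m]$ and signs $\sigma\in\{\pm\}^m$, and let $y=\abs{A}^{-1/2}\sum_{k\in A}v^{k,\sigma_k}$. The entries of $y$ are at least $-1$ and sum to zero. Also $n^{-1}\sum_iy_i^2\to1$ and $n^{-1}\max_iy_i^2\to0$, and a uniformly chosen entry has $L_{2,1}$ norm at most $m+1$. So a uniform random permutation of $y$ satisfies Assumption \ref{ass:W} with $c=1$, once we use Efron's weights for $n\notin\{n_j\}$. Permuting $y$ does not change the law of $S_y$. Thus (\ref{eq:equi}) gives $n^{-m/2}\pnorm{S_y}{\F_\delta}\to0$ in probability along our sequence.

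By (\ref{eq:polar}), the same holds for each $S[v^{1,\sigma_1},\ldots,v^{m,\sigma_m}]$. By multilinearity it holds for $S[v^{1,+}-v^{1,-},\ldots,v^{m,+}-v^{m,-}]$. This last process has the law of $n^{m/2}\abs{\bl}^{-1/2}D_{\bl}$, which is a contradiction. So (\ref{ineq:claim}) holds.

Exchanging $X_i^{(k)}$ with $\tilde X_i^{(k)}$ changes the sign of the terms that contain them. Hence $D_{\bl}$ has the law of a process of the form (\ref{def:Z}), with pairs as observations. Lemma \ref{lem:tail} and (\ref{ineq:claim}) give $\E\pnorm{D_{\bl}}{\F_\delta}\lesssim_m\eta\abs{\bl}^{1/2}$ when $\min_k\ell_k\geq n_0$. Finally, insert the Rademacher signs and integrate out the $\tilde X_i^{(k)}$. Since the kernels are canonical, Jensen's inequality gives $\Phi_{\F_\delta}(\bl)\leq\E\pnorm{D_{\bl}}{\F_\delta}$. This proves (E). \qed

\subsection{Proof of Theorem \ref{thm:counter}}
\emph{Step 1: product classes.}
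Let $P$ be uniform on $[m]\times[0,1)\times\{\pm1\}$, with points $x=(\tau,u,s)$. For classes $\mathcal G_1,\ldots,\mathcal G_m$ of functions on $[0,1)$ bounded by $1$, let $\mathcal G_1\odot\cdots\odot\mathcal G_m$ consist of the kernels
\[
f(x_1,\ldots,x_m)=\sum_\pi\prod_{k=1}^m\one_{\tau_{\pi(k)}=k}\,s_{\pi(k)}\,g_k(u_{\pi(k)}),\qquad g_k\in\mathcal G_k,
\]
where $\pi$ runs over the permutations of $[m]$. These kernels are canonical and bounded by $1$. With $X_i=(\tau_i,u_i,s_i)$,
\begin{align}\label{eq:factor}
S_\xi(f)=m!\prod_{k=1}^m\ \sum_{i:\tau_i=k}\xi_is_ig_k(u_i).
\end{align}
Put $\phi_{\mathcal G}(\ell)\equiv\E\pnorm{\sum_{i\leq\ell}\epsilon_ig(u_i)}{\mathcal G}$. By independence of the $m$ samples and the contraction principle,
\begin{align}\label{ineq:product}
\Phi_{\mathcal G_1\odot\cdots\odot\mathcal G_m}(\bl)\leq\sum_\pi\prod_{k=1}^m\phi_{\mathcal G_k}(\ell_{\pi(k)}).
\end{align}

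For an integer $q\geq2$, divide $[0,1)$ into $q$ equal \emph{coarse} cells, and also into $q^6$ equal \emph{fine} cells. We use three finite classes:
\begin{itemize}
\item $\mathcal A_q$, the indicators of fine cells;
\item $\mathcal B_q$, the $\pm1$-valued functions that are constant on coarse cells;
\item $\mathcal C_q$, the functions $\sum_{j\leq q}\pm j^{-1/2}\one_{I_j}$, where $I_1,\ldots,I_q$ are distinct fine cells.
\end{itemize}

If $\ell\leq q^2$, two of $u_1,\ldots,u_\ell$ share a fine cell with probability at most $\ell^2q^{-6}\leq1/\ell$. Hence $\phi_{\mathcal A_q}(\ell)\leq2$ and $\phi_{\mathcal C_q}(\ell)\leq2\sqrt\ell+1$.

If $\ell\geq q^2$, we bound the maximum over fine cells by the sum of fourth powers:
\[
\phi_{\mathcal A_q}(\ell)\leq(\ell+3\ell^2q^{-6})^{1/4}\leq2\sqrt{\ell/q},\qquad\phi_{\mathcal C_q}(\ell)\leq2\sqrt q\,\phi_{\mathcal A_q}(\ell)\leq4\sqrt\ell.
\]
Also $\phi_{\mathcal B_q}(\ell)\leq\ell\wedge\sqrt{q\ell}$ for all $\ell$. It follows that, for all $\ell$,
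\[
\phi_{\mathcal A_q}(\ell)\,\phi_{\mathcal B_q}(\ell)\leq2\ell,\qquad\phi_{\mathcal C_q}(\ell)\leq4\sqrt\ell.
\]
Define $\F^q\equiv\mathcal A_q\odot\mathcal B_q\odot\{1\}\odot\cdots\odot\{1\}$ and $\mathcal H^q\equiv\mathcal C_q\odot\{1\}\odot\cdots\odot\{1\}$. By (\ref{ineq:product}), for all $q$, $n$ and $\bl$,
\begin{align}\label{ineq:pieces}
\Phi_{\F^q}(\bm n)\leq2\,m!\,n^{m/2},\qquad\Phi_{\mathcal H^q}(\bl)\leq4\,m!\,\abs{\bl}^{1/2}.
\end{align}

\medskip
\emph{Step 2: the limit theorems.}
For any sequence $(q_r)$, let $\F\equiv\bigcup_{r\geq1}2^{-r}\F^{q_r}$ and $\mathcal H\equiv\bigcup_{r\geq1}2^{-r}\mathcal H^{q_r}$. The $r$th piece of either class is a finite set of nonzero kernels bounded by $2^{-r}$. So both classes are totally bounded, and each of their members is isolated in $L_2(P^m)$. Given $R$, for small $\delta$ any two members that differ in $L_2(P^m)$ by less than $\delta$, but are not equal, must both come from pieces with $r>R$. By (\ref{ineq:pieces}), for such $\delta$,
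\[
\Phi_{\F_\delta}(\bm n)\lesssim_m2^{-R}n^{m/2},\qquad\Phi_{\mathcal H_\delta}(\bl)\lesssim_m2^{-R}\abs{\bl}^{1/2}.
\]
Thus $\mathcal H$ satisfies (E). By Lemma \ref{lem:partition} with $v^k=(1,\ldots,1)$, the class $\F$ satisfies the CLT.

\medskip
\emph{Step 3: the multiplier processes.}
Take $q=n^3$. With probability at least $1-1/n$, the points $u_1,\ldots,u_n$ lie in distinct coarse cells, and hence in distinct fine cells. Put $R_k\equiv\abs{\sum_{i:\tau_i=k}\xi_is_i}$. On this event, (\ref{eq:factor}) gives
\begin{align}
\pnorm{S_\xi}{\F^q}&\geq\Big(\max_{i:\tau_i=1}\abs{\xi_i}\Big)\Big(\sum_{i:\tau_i=2}\abs{\xi_i}\Big)\prod_{k\geq3}R_k,\label{ineq:F}\\
\pnorm{S_\xi}{\mathcal H^q}&\geq\Big(\int_0^\infty N_1(t)^{1/2}\dd t\Big)\prod_{k\geq2}R_k.\label{ineq:H}
\end{align}
For (\ref{ineq:H}), give the weight $j^{-1/2}$ to the cell holding the $j$th largest $\abs{\xi_i}$ with $\tau_i=1$, and use $\sum_{j\leq N}j^{-1/2}\geq N^{1/2}$.

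Condition (\ref{cond:ND}) holds in both parts of the theorem. So, with probability tending to one, each set $\{i:\tau_i=k\}$ contains at least $bn/(2m)$ indices with $\abs{\xi_i}\geq b$. On this event the second factor in (\ref{ineq:F}) is $\gtrsim_{m,b}n$. Given $\xi$, $\tau$ and $u$, the $R_k$ are independent. By the Paley--Zygmund inequality, on the same event each is $\gtrsim_{m,b}\sqrt n$ with conditional probability at least $3/16$.

In part (1), a given index at which $\abs{\xi_i}$ is largest has $\tau_i=1$ with probability $1/m$, and $\max_i\abs{\xi_i}\to\infty$ in probability. In part (2), the law of large numbers and Fatou's lemma give $\int_0^\infty(N_1(t)/n)^{1/2}\dd t\to\infty$ almost surely.

In either case there are $L_n\to\infty$ and $p_m>0$ such that, for large $n$, the left side of (\ref{ineq:F}), respectively (\ref{ineq:H}), exceeds $L_nn^{m/2}$ with probability at least $p_m$. Choose increasing $n_r$ with $L_{n_r}\geq4^r$, and set $q_r=n_r^3$. At sample size $n_r$, the supremum of $n_r^{-m/2}\abs{S_\xi}$ over $\F$, respectively $\mathcal H$, exceeds $2^r$ with probability at least $p_m$. \qed

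\section{Auxiliary results}\label{sec:aux}

The first lemma is a standard form of decoupling and symmetrization.

\begin{lemma}\label{lem:partition}
Let $p\geq1$, $v^1,\ldots,v^m\in\{-1,0,1\}^n$ and $\ell_k=\#v^k$. Then
\[
\pnorm{S[v^1,\ldots,v^m]}{\F,p}\leq(2m)^m\pnorm{Z_{\bl}}{\F,p}.
\]
If the $v^k$ have disjoint supports, then
\[
2^{-m}\pnorm{Z_{\bl}}{\F,p}\leq\pnorm{S[v^1,\ldots,v^m]}{\F,p}\leq2^m\pnorm{Z_{\bl}}{\F,p}.
\]
\end{lemma}

\begin{proof}
When the supports are disjoint, the $m$ arguments of $f$ come from independent samples. Given all samples but the $k$th, the process is a sum of independent centered terms. Inserting Rademacher signs in such a sum changes $\pnorm{\cdot}{\F,p}$ by at most a factor $2$ in either direction \cite[Lemma 2.3.6]{vdVW}. Do this for each $k$. The new signs absorb those of the $v^k$, which proves the second claim.

In general, let $\tau_i$ be i.i.d.\ uniform on $[m]$. The event $\{\tau_{i_1}=1,\ldots,\tau_{i_m}=m\}$ has probability $m^{-m}$ for $\bi\in I_n^m$. Hence, for arbitrary vectors $v^k\in\R^n$,
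\begin{align}\label{eq:partition}
S[v^1,\ldots,v^m]=m^m\,\E_\tau S[v^1\one_{\tau=1},\ldots,v^m\one_{\tau=m}].
\end{align}
The vectors on the right have disjoint supports. The first claim follows, since $\pnorm{Z_{\bl}}{\F,p}$ is non-decreasing in $\bl$.
\end{proof}

The second lemma turns bounds in probability into moment bounds. It uses samples of unequal sizes in an essential way.

\begin{lemma}\label{lem:tail}
Let $\F$ be any countable class of measurable functions of $m$ variables, not necessarily canonical, with a finite envelope. Suppose that, for some $\kappa>0$ and $\bl\in\N^m$,
\[
\Prob\big(\pnorm{Z_{\bl'}}{\F}>\kappa\abs{\bl'}^{1/2}\big)<4^{-m}\quad\text{for all }\bl'\geq\bl.
\]
Then $\pnorm{Z_{\bl}}{\F,5/4}\lesssim_m\kappa\abs{\bl}^{1/2}$.
\end{lemma}

\begin{proof}
We begin with a fact about product probability spaces. Let $E\subset\Omega_1\times\cdots\times\Omega_m$ have probability $p>0$. We claim that there is $\bm k\in\N^m$ with $\abs{\bm k}\lesssim_mp^{-3/2}$ and the following property: if $k_j$ independent points are drawn from each $\Omega_j$, the grid that they form meets $E$ with probability at least $2^{-m}$.

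For $m=1$, take $k_1=\lceil1/p\rceil$. For $m\geq2$, let $q(\omega_1,\ldots,\omega_{m-1})$ be the probability of the section of $E$. Since $p=\int_0^1\Prob(q\geq s)\dd s$, some $s\in(0,1]$ satisfies $\Prob(q\geq s)\geq ps^{-2/3}/3$. By induction, a grid with $k_1\cdots k_{m-1}\lesssim_mp^{-3/2}s$ meets $\{q\geq s\}$ with probability at least $2^{1-m}$. Given such a point of the grid, $k_m=\lceil1/s\rceil$ draws from $\Omega_m$ hit its section with probability at least $1-1/e>1/2$. This proves the claim.

Now let $\Omega_j$ carry the block $(X_i^{(j)},\epsilon_i^{(j)})_{i\leq\ell_j}$. For $t>0$, put $y=t\kappa\abs{\bl}^{1/2}$ and $E=\{\pnorm{Z_{\bl}}{\F}>y\}$, and suppose that $p=\Prob(E)>0$. Take $\bm k$ as above and let $\bl'=(k_1\ell_1,\ldots,k_m\ell_m)$. Then $Z_{\bl'}=\sum_{\bm a\leq\bm k}Y_{\bm a}$, where $Y_{\bm a}$ is $Z_{\bl}$ evaluated at the grid point $\bm a$. With probability at least $2^{-m}$, some $\bm a$ has $\pnorm{Y_{\bm a}}{\F}>y$.

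Multiply the Rademacher signs in each block by one further independent sign $\eta^{(j)}_{a_j}$. This leaves the law of $Z_{\bl'}$ unchanged. Fix the original variables, an index $\bm a$ with $\pnorm{Y_{\bm a}}{\F}>y$, and all new signs except $\eta^{(1)}_{a_1},\ldots,\eta^{(m)}_{a_m}$. The modified sum is multi-affine in these $m$ signs, and the coefficient of their product is $Y_{\bm a}$. So at least one of the $2^m$ choices of these signs gives a sum of norm at least $\pnorm{Y_{\bm a}}{\F}$. Therefore $\Prob(\pnorm{Z_{\bl'}}{\F}>y)\geq4^{-m}$.

The hypothesis now forces $y<\kappa\abs{\bl'}^{1/2}$, that is, $t<\abs{\bm k}^{1/2}\lesssim_mp^{-3/4}$. Thus $\Prob(\pnorm{Z_{\bl}}{\F}>t\kappa\abs{\bl}^{1/2})\lesssim_mt^{-4/3}$ for all $t>0$. Integrating this tail completes the proof.
\end{proof}

\end{document}
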